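\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dens}{dens}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}[1]{\langle #1\rangle}

\title{Treedepth and Treewidth Inapproximability\\ with the Widest Linear Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
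\maketitle

\begin{abstract}
  Every $n$-vertex graph has an elimination forest of depth at most $n$ and a tree decomposition of width less than $n$.
  Treedepth and treewidth were recently shown to be \textsf{NP}-hard to approximate within any constant factor.
  The hard instances, however, have width $o(n)$ in both the positive and the negative case.
  This leaves open whether an efficient algorithm can at least beat the trivial decomposition when a much better one exists.

  We show that it cannot.
  For every $\varepsilon>0$, it is \textsf{NP}-hard to distinguish graphs of treedepth at most $\varepsilon n$ from graphs of treewidth at least $(1-\varepsilon)n$, even when the maximum degree is bounded in terms of $\varepsilon$.
  Hence treedepth, pathwidth and treewidth admit no approximation with additive error $(1-\varepsilon)n$ unless $\textsf{P}=\textsf{NP}$.
  It is likewise \textsf{NP}-hard to tell whether a bounded-degree graph can be made chordal by adding an $\varepsilon$ fraction of all vertex pairs, or needs a $1-\varepsilon$ fraction of them.
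  The reduction is a deterministic product construction applied to the recent hard instances of \textsc{Uniform Sparsest Cut}, and is analyzed by a coupling argument.
\end{abstract}

\section{Introduction}

An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which the two ends of every edge of $G$ are comparable.
The smallest depth of such a forest is the \emph{treedepth} $\td(G)$.
With $\pw$ and $\tw$ denoting pathwidth and treewidth, every $n$-vertex graph satisfies
\[
  \tw(G)+1\leq \pw(G)+1\leq \td(G)\leq n .
\]
These parameters measure how much a decomposition saves over treating the graph as a single piece.
In dynamic programming, a decomposition of width $k$ replaces an exponent $n$ by $k$.
In sparse Gaussian elimination, an elimination forest of depth $k$ gives a factor with at most $kn$ nonzero entries.

On the algorithmic side, treewidth can be approximated within a factor $O(\sqrt{\log \tw(G)})$ in polynomial time~\cite{FHL}, and treedepth and pathwidth within $O(\log n)$~\cite{Anand}.
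These guarantees say nothing once the optimum is linear in $n$.
That regime is a common one, as it contains bounded-degree expanders and sparse random graphs of large enough average degree.

Lower bounds have been slow to come.
Bodlaender, Gilbert, Hafsteinsson, and Kloks~\cite{BGHK} excluded a constant additive error.
Wu, Austrin, Pitassi, and Liu~\cite{WAPL} excluded every constant factor for treewidth and pathwidth, assuming the Small Set Expansion Hypothesis.
Under $\textsf{P}\neq\textsf{NP}$ alone, the first multiplicative gaps were $1.00005$ for treewidth, by Bonnet~\cite{Bonnet25}, and $1.0003$ for treedepth, by Bonnet, Neuen, and Soko{\l}owski~\cite{BNS}.
Very recently, Bonnet~\cite{Bonnet26} used OpenAI's hardness of \textsc{Uniform Sparsest Cut}~\cite{OpenAI} to prove that, for every $r$, it is \textsf{NP}-hard to distinguish $\td(G)\leq k$ from $\tw(G)>rk$.
In that reduction both cases have treewidth $o(n)$.
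The known \textsf{NP}-hardness results thus remain compatible with an algorithm that finds a decomposition of width $n/2$ whenever one of width $n/1000$ exists.

\subparagraph{Our Results.}
We move the two ends of the gap arbitrarily close to $0$ and to $n$.

\begin{theorem}\label{thm:main}
  For every $\varepsilon\in(0,1)$ there is an integer $d$ such that, given an $n$-vertex graph $G$ of maximum degree at most $d$, it is \textsf{NP}-hard to distinguish the following two cases.
  \begin{enumerate}[label=(\roman*)]
    \item One can delete at most $\varepsilon n/2$ vertices so that every remaining component has at most $\varepsilon n/2$ vertices. In particular, $\td(G)\leq\varepsilon n$.
    \item Any two disjoint sets of at least $\varepsilon n/3$ vertices are joined by an edge, and $\tw(G)\geq(1-\varepsilon)n$.
  \end{enumerate}
\end{theorem}

Answering $n$ on every input has additive error at most $n$.
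The theorem shows that the constant in front of $n$ cannot be improved.

\begin{corollary}\label{cor:additive}
  Let $\varepsilon>0$. Unless $\textsf{P}=\textsf{NP}$, no polynomial-time algorithm returns a decomposition of value at most $\mathrm{OPT}+(1-\varepsilon)n$ for \textsc{Treedepth}, \textsc{Pathwidth}, or \textsc{Treewidth}, even on graphs whose degree is bounded in terms of $\varepsilon$.
\end{corollary}

The \emph{minimum fill-in} of a graph is the least number of edges whose addition makes it chordal.
It is the number of new nonzero entries that Cholesky factorization creates under the best ordering.
Here too we get both extremes.

\begin{corollary}\label{cor:fill}
  For every $\varepsilon\in(0,1/2)$ there is an integer $d$ such that, on $n$-vertex graphs of maximum degree at most $d$, it is \textsf{NP}-hard to distinguish minimum fill-in at most $\varepsilon\binom n2$ from minimum fill-in at least $(1-\varepsilon)\binom n2$.
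\end{corollary}

Our only hardness input is Bonnet's normalization~\cite[Lemma~3]{Bonnet26} of the instances of~\cite{OpenAI}, both of which are recent preprints.
In the negative case these instances expand with respect to the uniform measure on vertices.
Their edges, however, may be concentrated on small and poorly connected parts, and the cuts in both cases contain a tiny fraction of the edges.
We take a long tuple of vertices, replace a few entries by random edges, and join two such tuples if they intersect in almost every position.
The edges act as one-step transport devices.
A sparse cut lets few of them cross, so the number of entries on one side of the cut barely changes between neighbors.
If there is no sparse cut, the edges can cancel any small bias of the tuple.
To stop a separator from exploiting the auxiliary edges, each vertex of our graph carries several independent choices of them.

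Several ingredients come from elsewhere.
Gaps of this extreme type were obtained for balanced bicliques by Bansal and Khot~\cite{BK}, under a strengthened Unique Games Conjecture, and by Manurangsi~\cite{Manurangsi}, under the Small Set Expansion Hypothesis.
These are the closest earlier statements to Theorem~\ref{thm:main}.
Products are used to amplify expansion gaps in~\cite{RST,Bonnet26}, and sums of many independent terms serve as slowly varying functions in~\cite{OpenAI,OpenAIVC}.
Coupling two large sets one coordinate at a time, and paying with entropy, is Marton's method~\cite{Marton}.

Our result concerns the location of the gap, and falls short of two other goals.
It does not give a ratio growing with $n$.
Moreover, the reduction is polynomial with an exponent depending on $\varepsilon$, so it does not extend the almost exponential time lower bound of~\cite{BNS} to every constant ratio.

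\section{Preliminaries}

The graphs that we output are simple.
Our intermediate \emph{multigraphs} may have loops and parallel edges, and we treat an edge as the set of its one or two ends.
For a set $S$ of vertices, $\partial S$ is the set of edges with an end in $S$ and an end outside $S$.
Subgraphs have no larger treedepth, and we use the following two facts.

\begin{observation}\label{obs:td}
  If every component of $G-X$ has at most $t$ vertices, then $\td(G)\leq|X|+t$.
\end{observation}

\begin{observation}\label{obs:tw}
  If any two disjoint sets of at least $t>0$ vertices of an $n$-vertex graph $G$ are joined by an edge, then $\tw(G)>n-3t-1$.
\end{observation}
\begin{proof}
  There is a set $X$ of at most $\tw(G)+1$ vertices such that every component of $G-X$ has at most $(n-|X|)/2$ vertices~\cite[(2.6)]{RS}.
  These components can be divided into two groups, each with at least $(n-|X|)/3$ vertices.
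  No edge joins the groups, so $(n-|X|)/3<t$.
\end{proof}

Unless stated otherwise, probabilities and expectations on a finite set refer to the uniform distribution, and $\dens(X)$ is the probability of a subset $X$.
A \emph{density} is a nonnegative function $f$ with $\Ex f=1$.
It describes the distribution that gives each point $f$ times its uniform probability.
We set $\Ent(f)=\Ex[f\ln f]$.
The total variation distance of two distributions is $\|\sigma-\pi\|=\frac12\sum_v|\sigma(v)-\pi(v)|$.

We need the supply--demand form of the max-flow min-cut theorem, and deterministic cut sparsification.

\begin{theorem}[\cite{Gale}]\label{thm:gale}
  Let $(V,E)$ be a multigraph, and let $b\colon V\to\mathbb R$ satisfy $\sum_v b(v)=0$ and $|\sum_{v\in S}b(v)|\leq|\partial S|$ for all $S\subseteq V$.
  Then there are numbers $\xi(e,u)=-\xi(e,v)\in[-1,1]$, for the non-loop edges $e=uv$, such that $\sum_{e}\xi(e,v)=b(v)$ for every $v$.
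  The sum ranges over the non-loop edges at $v$.
\end{theorem}

\begin{theorem}[\cite{BSS}]\label{thm:bss}
  For every fixed $\zeta\in(0,1)$, a deterministic polynomial-time algorithm takes an $n$-vertex graph with nonnegative edge weights and returns a reweighted subgraph with $O(n/\zeta^2)$ edges in which the weight of every cut is between $1-\zeta$ and $1+\zeta$ times its original weight.
\end{theorem}

Our starting point is the following. Throughout, $\eta=1/40000$.

\begin{theorem}[{\cite[Lemma 3]{Bonnet26}, based on \cite{OpenAI}}]\label{thm:source}
  For every integer $h\geq1$ there are a constant $W_0$ and a polynomial-time algorithm mapping each $3$-CNF formula to a graph on $\nu\geq2$ vertices with nonnegative rational edge weights of total at most $W_0$, such that:
  \begin{itemize}
    \item if the formula is satisfiable, some cut of weight at most $1$ has at least $\eta\nu$ vertices on each side;
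    \item otherwise, every set $S$ defines a cut of weight at least $h|S|(\nu-|S|)/\nu^2$.
  \end{itemize}
\end{theorem}

Call a multigraph $(V,E)$ with $\nu$ vertices \emph{$\gamma$-expanding} if
\[
  \frac{|\partial S|}{|E|}\geq\gamma\cdot\frac{\min\{|S|,\nu-|S|\}}{\nu}\qquad\text{for all }S\subseteq V .
\]

\begin{corollary}\label{cor:source}
  For every integer $h\geq1$ there are an integer $W\geq1$ and a polynomial-time algorithm mapping each $3$-CNF formula $\varphi$ to a multigraph $J=(V,E)$ with $\nu\geq2$ vertices and $E\neq\emptyset$, such that:
  \begin{itemize}
    \item if $\varphi$ is satisfiable, some set $S$ has $\eta\leq|S|/\nu\leq1-\eta$ and $|\partial S|\leq 2|E|/W$;
    \item otherwise, $J$ is $\frac{h}{2W}$-expanding.
  \end{itemize}
\end{corollary}
\begin{proof}
  Let $W=\lceil W_0\rceil+1$.
  Join each pair of vertices of weight $w$ by $\lceil\nu^2w\rceil$ parallel edges, and add loops until there are exactly $W\nu^2$ edges.
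  A cut of weight $c$ now has between $c\nu^2$ and $(c+1)\nu^2$ edges.
  It remains to note that $|S|(\nu-|S|)\geq\frac\nu2\min\{|S|,\nu-|S|\}$.
\end{proof}

\section{Couplings along an Expanding Multigraph}\label{sec:coupling}

Fix a multigraph $J=(V,E)$ with $\nu$ vertices, an integer $K\geq2$, and a number $q\leq1/2$ such that $1/q$ is a positive integer.
Let $\Omega$ consist of the edges of $J$ and $(1/q-1)|E|$ further elements called \emph{blanks}.
A random element of $\Omega$ is thus an edge with probability $q$.

A \emph{cell} is a pair $c=(x,y)\in V\times\Omega$.
Its \emph{footprint} $\fp c$ is the set of ends of $y$ if $y$ is an edge, and is $\{x\}$ if $y$ is a blank.
Two cells \emph{touch} if their footprints intersect.
Let $\pi$ be the distribution of a random vertex in the footprint of a random cell, that is,
\[
  \pi(v)=\Ex_c\bigl[\one[v\in\fp c]/|\fp c|\bigr]>0 .
\]
To keep track of how spread out our couplings are, we define
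\[
  \kappa(c,c')=1+\sum_{v\in\fp c\cap\fp{c'}}\frac1{\pi(v)} .
\]
Since $\Pr_c[v\in\fp c]\leq2\pi(v)$, two independent random cells satisfy $\Ex\,\kappa(c,c')\leq5$.

A \emph{word} is a sequence $u=(u_1,\ldots,u_K)$ of cells, which we also write as $(x,y)\in V^K\times\Omega^K$.
A \emph{mismatch} of two words $u,u'$ is an index $i$ such that $u_i$ and $u'_i$ do not touch.
We put $\kappa(u,u')=\prod_i\kappa(u_i,u'_i)$, so that
\begin{equation}\label{eq:kappa}
  \Ex\,\kappa(u,u')\leq5^K .
\end{equation}

We show that, if $J$ expands, any two large sets of vertex tuples can be coupled with few mismatches.
The auxiliary part $y$ of each word stays uniform and independent of its own $x$.

\begin{lemma}\label{lem:coupling}
  Suppose that $J$ is $\gamma$-expanding and that $\theta:=q\gamma/4$ lies in $(0,1]$.
  Let $X,X'\subseteq V^K$ both have probability at least $\rho>0$.
  Then there is a random pair of words $(u,u')$ such that:
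  \begin{enumerate}[label=(\roman*)]
    \item $u$ is uniform on $X\times\Omega^K$ and $u'$ is uniform on $X'\times\Omega^K$;
    \item the expected number of mismatches is at most $1+8\ln(1/\rho)/\theta$;
    \item the density of $(u,u')$ is at most $K^K\rho^{-2}\kappa(u,u')$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first deal with a single coordinate.
  For a density $f$ on $V$, an \emph{$f$-cell} is a random cell $(x,y)$ where $x$ has density $f$, and $y$ is uniform and independent of $x$.
  We write $f(c)=f(x)$ for $c=(x,y)$.

  \begin{claim}\label{cl:witness}
    For every density $f$ on $V$, there is a randomized rule selecting a vertex from the footprint of a cell such that the distribution $\sigma$ of the vertex selected from an $f$-cell satisfies $\|\sigma-\pi\|\leq4\Ent(f)/\theta$.
  \end{claim}
  \begin{proofofclaim}
    Write $f-1=g_0+r$, where $g_0=(f-1)\one[|f-1|\leq\theta]$, and let $g=g_0-\Ex g_0$.
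    Then $\Ex g=0$, $|g|\leq2\theta$, and $f-1-g=r-\Ex r$.
    The edges will cancel $g$.
    Set
    \[
      b(v)=-\frac{2|E|}{q}\cdot\frac{(1-q)g(v)}{\nu}.
    \]
    These numbers sum to zero, and for every $S\subseteq V$,
    \[
      \Bigl|\sum_{v\in S}b(v)\Bigr|\leq\frac{4\theta|E|}{q}\cdot\frac{\min\{|S|,\nu-|S|\}}{\nu}\leq|\partial S| .
    \]
    Let $\xi$ be given by Theorem~\ref{thm:gale}.
    If the cell contains a non-loop edge $e$, select its end $v$ with probability $(1+\xi(e,v))/2$.
    Otherwise the footprint has only one vertex, and we select it.
    Then
    \[
      \sigma(v)-\pi(v)=\frac{(1-q)(f(v)-1)}{\nu}+\frac{q}{2|E|}\sum_e\xi(e,v)=\frac{(1-q)(r(v)-\Ex r)}{\nu},
    \]
    and therefore $\|\sigma-\pi\|\leq\Ex|r|$.

    The function $\psi(t)=t\ln t-t+1$ vanishes at $1$ together with its derivative, and $\psi''\geq1/2$ on $(0,2]$.
    By convexity, $\psi(t)\geq\frac14\min\{|t-1|,|t-1|^2\}$ for all $t\geq0$.
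    As $\theta\leq1$, this gives $|r|\leq4\psi(f)/\theta$ pointwise.
    Finally, $\Ex\,\psi(f)=\Ent(f)$.
  \end{proofofclaim}

  \begin{claim}\label{cl:one-step}
    For any densities $f,f'$ on $V$, an $f$-cell $c$ and an $f'$-cell $c'$ can be coupled so that they fail to touch with probability at most $1/K+4(\Ent(f)+\Ent(f'))/\theta$, and the pair has density at most $Kf(c)f'(c')\kappa(c,c')$.
  \end{claim}
  \begin{proofofclaim}
    Apply Claim~\ref{cl:witness} to $f$, and let $a(c,v)$ be $f(c)$ times the probability that the rule selects $v$ from $c$.
    Thus $\sum_va(c,v)=f(c)$ and $\Ex_c\,a(c,v)=\sigma(v)$.
    Define $a'$ and $\sigma'$ from $f'$ in the same way.
    Let $M(v)=\max\{\sigma(v),\sigma'(v),\pi(v)\}$ and
    \[
      P(c,c')=\Bigl(1-\frac1K\Bigr)\sum_v\frac{a(c,v)\,a'(c',v)}{M(v)} .
    \]
    The function $P$ is supported on touching pairs.
    The residuals
    \[
      R(c)=f(c)-\Ex_{c'}P(c,c')\qquad\text{and}\qquad R'(c')=f'(c')-\Ex_{c}P(c,c')
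    \]
    satisfy $0\leq R\leq f$ and $0\leq R'\leq f'$.
    They have the same mean $z=1-\Ex P$, and $z\geq1/K$.
    Hence $P(c,c')+R(c)R'(c')/z$ is the density of a coupling.
    It is at most
    \[
      f(c)f'(c')\Bigl(\sum_{v\in\fp c\cap\fp{c'}}\frac1{\pi(v)}+K\Bigr)\leq Kf(c)f'(c')\kappa(c,c').
    \]

    The cells fail to touch with probability at most $z$.
    From $(M-\sigma)(M-\sigma')\geq0$ we get $\sigma\sigma'/M\geq\sigma+\sigma'-M$.
    Also $\sum_vM(v)\leq1+\|\sigma-\pi\|+\|\sigma'-\pi\|$.
    It follows that $z\leq1/K+\|\sigma-\pi\|+\|\sigma'-\pi\|$, and Claim~\ref{cl:witness} concludes the proof.
  \end{proofofclaim}

  We now generate the two words from left to right.
  Suppose that their first $i-1$ cells have been drawn.
  Let $f_i$ be the density of the $i$th entry of a uniform element of $X$, conditioned on its first $i-1$ entries being $x_1,\ldots,x_{i-1}$.
  Define $f'_i$ analogously from $X'$ and $x'_1,\ldots,x'_{i-1}$.
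  Draw $(u_i,u'_i)$ from the coupling of Claim~\ref{cl:one-step} for $f_i$ and $f'_i$.

  Given the entire past of both words, $u_i$ is an $f_i$-cell, and $f_i$ depends only on $x_1,\ldots,x_{i-1}$.
  The same holds for $u'$, which proves (i).
  Along every outcome we have
  \[
    \prod_{i=1}^Kf_i(x_i)=\frac1{\dens(X)}\leq\frac1\rho ,
  \]
  and likewise for $f'_i$.
  Multiplying the density bounds of Claim~\ref{cl:one-step} gives (iii).
  Taking logarithms and then the expectation over the process shows that the expected value of $\sum_i\Ent(f_i)$ is at most $\ln(1/\rho)$, and likewise for $f'_i$.
  Summing the failure probabilities of Claim~\ref{cl:one-step} gives (ii).
\end{proof}

\section{Hardness Proofs}

Fix $\varepsilon\in(0,1)$, which we may assume to be rational, and let $\alpha=\varepsilon/7$.
We choose the constants in the following order:
\[
  s=\lceil1/\alpha\rceil,\qquad m=1700s^2,\qquad h=\lceil640m^2\ln(2/\alpha)\rceil,
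\]
and an integer $D$ with $0.9^D\leq\alpha/4$.
Let $W$ be given by Corollary~\ref{cor:source} for this $h$.
Let $\tau$ be a multiple of $W$ with $\tau\geq\max\{h,\;sD(W+2)\}$, and set
\[
  K=m^2\tau^2,\qquad q=\frac{W}{m^2\tau}.
\]
Note that $qK=W\tau$ and that $1/q$ is an integer greater than $1$.
All these numbers depend on $\varepsilon$ only.

Given a $3$-CNF formula $\varphi$, compute the multigraph $J=(V,E)$ of Corollary~\ref{cor:source}, and define cells and words as in Section~\ref{sec:coupling}.
Two words are \emph{close} if they have at most $\tau$ mismatches.
We build an edge-weighted graph $H(\varphi)$.
\begin{itemize}
  \item Its vertices are the tuples $b=(x,y^1,\ldots,y^D)\in V^K\times(\Omega^K)^D$.
  The words $b^j=(x,y^j)$, for $j\in[D]$, are \emph{the words of $b$}.
  They share their first component.
  \item For any $b,b'$, let
  \[
    w(b,b')=\sum_{j,j'\in[D]}\kappa(b^j,b'^{j'})\cdot\one[\,b^j\text{ and }b'^{j'}\text{ are close}\,].
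  \]
  Distinct vertices $b,b'$ are adjacent if $w(b,b')>0$, and then $w(b,b')$ is the weight of the edge.
\end{itemize}

The graph has $n=\nu^K(|E|/q)^{KD}$ vertices and rational weights, and it can be computed in polynomial time.
By~\eqref{eq:kappa}, its total weight is at most $D^25^Kn^2$.
We treat the two cases in turn.

\begin{lemma}\label{lem:complete}
  If $\varphi$ is satisfiable, then one can delete at most $2\alpha n$ vertices of $H(\varphi)$ so that every remaining component has at most $\alpha n$ vertices.
\end{lemma}
\begin{proof}
  Let $S$ be the set given by Corollary~\ref{cor:source}.
  For a word $u=(x,y)$, define
  \[
    \Phi(u)=|\{i:x_i\in S\}|,\qquad
    \Psi(u)=|\{i:\fp{u_i}\subseteq S\}|,\qquad
    \Gamma(u)=|\{i:y_i\in\partial S\}|.
  \]
  Let $\Delta=\Ex[\Psi-\Phi]$.
  Call $u$ \emph{regular} if $\Gamma(u)\leq3\tau$ and $|\Psi(u)-\Phi(u)-\Delta|\leq\tau$.

  For a random word, $\Gamma$ is a sum of independent indicators, with mean and variance at most $qK\cdot2/W=2\tau$.
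  The difference $\Psi-\Phi$ is a sum of $K$ independent variables with values in $\{-1,0,1\}$, and the $i$th one vanishes when $y_i$ is a blank.
  Its variance is therefore at most $qK=W\tau$.
  By Chebyshev's inequality, a random word is irregular with probability at most $(W+2)/\tau$.
  We delete every vertex of $H(\varphi)$ that has an irregular word.
  This removes at most $D(W+2)n/\tau\leq n/s$ vertices.

  All the words of a vertex $b$ have the same value of $\Phi$, which we denote by $\Phi(b)$.

  \begin{claim}\label{cl:lipschitz}
    If $b,b'$ are adjacent and neither was deleted, then $|\Phi(b)-\Phi(b')|\leq6\tau$.
  \end{claim}
  \begin{proofofclaim}
    Take close words $u$ of $b$ and $u'$ of $b'$.
    If $\fp{u_i}\subseteq S$ and $i$ is not a mismatch, then $\fp{u'_i}$ meets $S$.
    So either $\fp{u'_i}\subseteq S$, or $u'_i$ contains an edge of $\partial S$.
    Hence $\Psi(u)\leq\Psi(u')+\Gamma(u')+\tau\leq\Psi(u')+4\tau$, and the reverse inequality holds by symmetry.
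    On both words, $\Phi$ is within $\tau$ of $\Psi-\Delta$.
  \end{proofofclaim}

  For a random vertex, $\Phi$ is binomial with parameters $K$ and $p=|S|/\nu$, where $p(1-p)\geq\eta/2$.
  Every value of a binomial variable has probability at most $(Kp(1-p))^{-1/2}$, which here is at most $283/(m\tau)$.
  Define the $i$th \emph{layer} as the set of vertices with $\lfloor\Phi/(6\tau)\rfloor=i$.
  Each layer has at most $1700n/m=n/s^2$ vertices.
  By Claim~\ref{cl:lipschitz}, every surviving edge lies within a layer or joins consecutive layers.

  Some residue class of layers modulo $s$ contains at most $n/s$ vertices, and we delete it as well.
  Every remaining component lies within fewer than $s$ layers, so it has at most $n/s$ vertices.
  As $1/s\leq\alpha$, the lemma follows.
\end{proof}

For disjoint sets $A,B$ of vertices, let $w(A,B)$ be the total weight of the edges between them.
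Define the constants
\[
  \delta=\frac{\alpha}{4D},\qquad \beta=\frac{\delta^2\alpha^2}{8K^K}.
\]

\begin{lemma}\label{lem:sound}
  If $\varphi$ is unsatisfiable, then $w(A,B)\geq\beta n^2$ for any two disjoint sets $A,B$ of at least $\alpha n$ vertices of $H(\varphi)$.
\end{lemma}
\begin{proof}
  We first show that a large set of vertices has almost no control over the auxiliary parts of its words.

  \begin{claim}\label{cl:fibres}
    There is a set $X\subseteq V^K$ with $\dens(X)\geq\alpha/2$ such that, for each $x\in X$, there are an index $j(x)\in[D]$ and a set $Y_x\subseteq\Omega^K$ with $\dens(Y_x)\geq0.9$ and
    \[
      \Pr_b\bigl[\,b\in A\bigm| b^{j(x)}=(x,y)\,\bigr]\geq\delta\qquad\text{for all }y\in Y_x .
    \]
  \end{claim}
  \begin{proofofclaim}
    Let $X$ consist of those $x$ for which a random vertex with first component $x$ lies in $A$ with probability at least $\alpha/2$.
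    Then $\dens(X)\geq\alpha/2$.
    Fix $x\in X$, and let $Y^j$ be the set of $y$ with $\Pr[b\in A\mid b^j=(x,y)]\geq\delta$.
    Conditioned on $x$, the event that $b\in A$ and $y^j\notin Y^j$ has probability at most $\delta$.
    As $y^1,\ldots,y^D$ are independent,
    \[
      \frac\alpha2\leq D\delta+\prod_{j=1}^D\dens(Y^j).
    \]
    The product is thus at least $\alpha/4\geq0.9^D$, and some factor is at least $0.9$.
  \end{proofofclaim}

  Let $X'$, $j'(\cdot)$ and $Y'_{x'}$ be obtained from $B$ in the same way.
  The multigraph $J$ is $\gamma$-expanding for $\gamma=h/(2W)$, and
  \[
    \theta=\frac{q\gamma}{4}=\frac{h}{8m^2\tau}\leq1 .
  \]
  Apply Lemma~\ref{lem:coupling} to $X$ and $X'$ with $\rho=\alpha/2$.
  By the choice of $h$, and since $\tau\geq10$, the expected number of mismatches is at most
  \[
    1+\frac{64m^2\tau\ln(2/\alpha)}{h}\leq1+\frac{\tau}{10}\leq\frac\tau5 .
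  \]

  Let $\mathcal P$ be the set of pairs of close words $u=(x,y)$, $u'=(x',y')$ with $x\in X$, $y\in Y_x$, $x'\in X'$ and $y'\in Y'_{x'}$.
  The coupled words fail to be close with probability at most $1/5$, by Markov's inequality.
  By Lemma~\ref{lem:coupling}(i), each of the events $y\notin Y_x$ and $y'\notin Y'_{x'}$ has probability at most $0.1$.
  So the coupled pair lies in $\mathcal P$ with probability at least $1/2$.
  Lemma~\ref{lem:coupling}(iii) turns this into a statement about \emph{independent} uniform words:
  \[
    \Ex\bigl[\kappa(u,u')\,\one[(u,u')\in\mathcal P]\bigr]\geq\frac12\cdot\frac{\alpha^2}{4K^K}.
  \]

  Finally, let $b,b'$ be independent random vertices, with first components $x,x'$.
  When $x\in X$ and $x'\in X'$, keep only the term of $w(b,b')$ with indices $j(x)$ and $j'(x')$, and condition on the two corresponding words.
  If they form a pair of $\mathcal P$, then $b\in A$ and $b'\in B$ with conditional probability at least $\delta^2$.
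  Therefore
  \[
    \frac{w(A,B)}{n^2}=\Ex\bigl[w(b,b')\,\one[b\in A]\,\one[b'\in B]\bigr]
    \geq\delta^2\,\Ex\bigl[\kappa(u,u')\,\one[(u,u')\in\mathcal P]\bigr]\geq\beta .\qedhere
  \]
\end{proof}

The weight bound of Lemma~\ref{lem:sound} is a constant fraction of the total weight.
This is what allows us to reduce the degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:bss} to $H(\varphi)$ with $\zeta=\beta/(2D^25^K)$.
  We obtain a reweighted spanning subgraph $H'$ with at most $Cn$ edges, where $C$ depends only on $\varepsilon$.
  Let $d=\lceil2C/\alpha\rceil$, and let $Z$ be the set of vertices of degree more than $d$ in $H'$.
  Then $|Z|\leq\alpha n$.
  The output graph $G$ is obtained from $H'$ by removing the edges incident with $Z$ and forgetting the weights.
  It has $n$ vertices and maximum degree at most $d$.

  Suppose that $\varphi$ is satisfiable.
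  Since $G$ is a subgraph of $H(\varphi)$, Lemma~\ref{lem:complete} and Observation~\ref{obs:td} give case (i).

  Suppose now that $\varphi$ is unsatisfiable.
  In any weighted graph, disjoint sets $A,B$ satisfy
  \[
    2w(A,B)=w(\partial A)+w(\partial B)-w(\partial(A\cup B)).
  \]
  Passing from $H(\varphi)$ to $H'$ changes the weight of each cut by at most $\zeta D^25^Kn^2=\beta n^2/2$.
  It thus changes $w(A,B)$ by at most $3\beta n^2/4$.
  By Lemma~\ref{lem:sound}, any two disjoint sets of at least $\alpha n$ vertices are still joined by an edge in $H'$.
  After removing $Z$ from both sets, we see that any two disjoint sets of at least $2\alpha n$ vertices are joined by an edge in $G$.
  Note that $2\alpha<\varepsilon/3$.
  Since $n\geq2^K\geq1/\alpha$, Observation~\ref{obs:tw} yields
  \[
    \tw(G)>n-6\alpha n-1\geq(1-\varepsilon)n ,
  \]
  which is case (ii).
\end{proof}

Both corollaries follow directly.

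\begin{proof}[Proof of Corollary~\ref{cor:additive}]
  We may assume that $\varepsilon<1$.
  Use Theorem~\ref{thm:main} with $\varepsilon/3$ in place of $\varepsilon$.
  In case (i), all three parameters are at most $\varepsilon n/3$, so the algorithm would return a value of at most $(1-2\varepsilon/3)n$.
  In case (ii), every decomposition has value at least $(1-\varepsilon/3)n$.
  The algorithm would thus distinguish the two cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fill}]
  Use Theorem~\ref{thm:main} with $\varepsilon/4$ in place of $\varepsilon$.
  Instances of bounded size can be decided directly, so we may assume that $n$ is large in terms of $\varepsilon$ and $d$.

  In case (i), take an elimination forest of depth at most $\varepsilon n/4$, and join each vertex to all its proper ancestors.
  The result is a chordal supergraph of $G$ with at most $\varepsilon n^2/4\leq\varepsilon\binom n2$ edges.

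  In case (ii), every chordal supergraph of $G$ contains a clique on at least $\tw(G)+1\geq(1-\varepsilon/4)n+1$ vertices.
  As $G$ has at most $dn/2$ edges, the number of added edges is at least
  \[
    \frac{(1-\varepsilon/4)^2n^2}{2}-\frac{dn}{2}\geq(1-\varepsilon)\binom n2 .\qedhere
  \]
\end{proof}

\end{document}
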